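\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{ord}

\title[$p$-adic limits of division polynomials]{Algebraic and transcendental $p$-adic limits of division polynomials on abelian varieties}
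\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an elliptic curve with good reduction at $p\geq5$, Katagiri and Kobayashi expressed the $p$-adic limits of the division polynomial values $F_{mq^k}(P)$ by Mumford's algebraic sigma function. We extend their theorem to abelian varieties of any dimension, with no condition on the prime, the reduction or the point, and we replace the limit formula by an exact formula for the terms. We then consider the limits along $mn_k$, where $n_k$ tends to an algebraic $p$-adic integer $s$. For an algebraic point with Zariski dense multiples and an ample divisor, these limits are all algebraic if $s$ is rational, and all but finitely many are transcendental if $s$ is irrational. For elliptic curves there is at most one exception, and we also determine the admissible powers $q$ and the rate of convergence.
\end{abstract}
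\maketitle

\section{Introduction}

Let $a$ be a $p$-adic unit. For a suitable $M$ prime to $p$, the function $n\mapsto a^n-1$ extends continuously to $\Z/M\Z\times\Z_p$. Its limits along $mq^k$, where $q\equiv1 \bmod M$ is a power of $p$, are its values at the points $(m,0)$. Suppose that $a$ is algebraic and not a root of unity. Then the value at $(m,s)$ is algebraic for rational $s$, and by a theorem of Mahler \cite{Ma35} it is transcendental for algebraic irrational $s$.

The same picture suggests two questions about division polynomials. What are their limits at $s=0$, on an arbitrary abelian variety? And for which other $s$ are the limits algebraic? We answer the first question, and we answer the second for all algebraic $s$.

Let $E$ be an elliptic curve over a finite extension $K$ of $\Q_p$, given by
\begin{align}\label{Wei}
y^2=4x^3-g_2x-g_3,
\end{align}
and let $F_n$ be its $n$-division polynomial, normalized by the parameter $t=-2x/y$. Silverman \cite[Theorem 12]{Si05} proved that the sequences $F_{mq^k}(P)$ have algebraic limits when $p$ is odd, the reduction is good ordinary, and $P$ is not in the formal group. Katagiri and Kobayashi included the supersingular case and identified the limits.

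\begin{thm}[{\cite[Theorem 1.3]{KK26}}]\label{KK}
Suppose that $p\geq5$, that \eqref{Wei} is smooth over $\mathcal O_K$, and that the reduction of $P\in E(K)$ has order $r\geq2$. For a suitable power $q$ of $p$, the sequence $F_{mq^k}(P)$ converges for every $m\geq1$. If $p\nmid r$, then
\[
\lim_{k\to\infty}F_{mq^k}(P)=\frac{\sigma^{\alg}(m\tT)}{\omega(\sigma^{\alg}(\tT))^{m^2}}.
\]
Here $\sigma^{\alg}$ is the algebraic sigma function, $\omega$ is the Teichm\"uller character, and $\tT$ is a system of division points of the Teichm\"uller lift of $P$. There is a similar formula if $p\mid r$.
\end{thm}

Convergence without a formula also follows at most primes from congruences of Ayad \cite{Ay93}, as explained in the addendum to \cite{Si05}. Gezer and Bizim \cite{GB26} proved convergence for translated division polynomials at odd primes of good reduction. All these results concern elliptic curves and $s=0$.

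Let now $A$ be an abelian variety over $K$, let $\cL$ be a symmetric line bundle on $A$ with a basis $\xi_0$ of its fibre at $O$, and let $\theta\neq0$ be a section of $\cL$ with divisor $D$. There is a unique isomorphism $\cL^{\otimes n^2}\simeq[n]^*\cL$ compatible with $\xi_0$. The {\it $n$-division polynomial} is the rational function
\[
F_n=[n]^*\theta/\theta^{n^2},\qquad {\rm div}(F_n)=[n]^*D-n^2D\qquad(n\geq1).
\]
By the {\it elliptic case} we mean $A=E$, $\cL=\mathcal O((O))$, $\theta=1$, with $\xi_0$ given by $t^{-1}$. No integrality of $g_2,g_3$ is assumed. For hyperelliptic Jacobians one obtains the division polynomials studied in \cite{Uc11}.

Let $\rho:X\to A$ be the complement of the zero section in $\cL$. For $\xi\in X$ above $P$, let $[n]\xi\in X$ be the point above $nP$ corresponding to $\xi^{\otimes n^2}$, and put
\[
\Theta(\xi)=\theta(P)/\xi,\qquad W_n=W_n(\xi)=\Theta([n]\xi).
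\]
If $P\notin D$, then
\begin{align}\label{WF}
W_n=\Theta(\xi)^{n^2}F_n(P),
\end{align}
so $W_n=F_n(P)$ for $\xi=\theta(P)$. The sequence $W_n$ is also defined when $P\in D$. We call $\xi$ a {\it unit} if its N\'eron valuation $v_X(\xi)$ is zero (Subsection \ref{ss:units}). After a finite extension of $K$, there is a unit above every point. In Theorem \ref{KK}, $\theta(P)$ is a unit.

Let $V(A)$ be the group of sequences $\tT=(T_n)_{n\geq1}$ of torsion points of $A(\Kb)$ with $mT_{mn}=T_n$. To $\tT$ is attached a power series $\theta_{\tT}(z)$ on $\Lie A$, whose constant term $\theta^{\alg}(\tT)$ is the value of Mumford's algebraic theta function (Definitions \ref{def:theta} and \ref{def:series}). For $P\in A(K)$, the closure of $\Z P$ is the product of a pro-$p$ group and a finite group of order prime to $p$. We call the component of $P$ in the second factor its {\it prime-to-$p$ part}.

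\begin{thm}\label{main1}
Let $p$ be any prime, $K$ a finite extension of $\Q_p$, and $(A,\cL,\xi_0,\theta)$ as above, with arbitrary reduction. Let $P\in A(K)$ and let $\xi\in X(K)$ be a unit above $P$. Let $T$ be the prime-to-$p$ part of $P$, choose $\tT\in V(A)$ with $T_1=T$, and put $u=\log_A P$.
\begin{enumerate}
\item For some $M\geq1$ prime to $p$, the function $n\mapsto W_n$ extends to a locally analytic function on $\Z/M\Z\times\Z_p$.
\item There are a root of unity $\zeta$, an element $\lambda\in K$ and an integer $j\geq0$ such that
\[
W_n=\zeta^{n^2}\exp(-\lambda n^2)\,\theta_{n\tT}(nu)\qquad\text{for all }n\in p^j\Z.
\]
\item If $q>1$ is a power of $p$ with $q\equiv1\bmod M$, then for every $m\geq1$,
\[
\lim_{k\to\infty}W_{mq^k}=\zeta^{m^2}\theta^{\alg}(m\tT).
\]
This limit is algebraic over any field of definition of $(A,\cL,\xi_0,\theta)$, and it vanishes exactly when $mT\in D$.
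\end{enumerate}
\end{thm}

Remark \ref{rmk:zeta} computes $\zeta$ and recovers Theorem \ref{KK}. The condition that $\xi$ be a unit is only a normalization, and without it the sequences tend to $0$ or are unbounded (Remark \ref{rmk:nonunit}).

By (1), limits exist along many other sequences of indices. Our second theorem describes their arithmetic nature.

\begin{thm}\label{main2}
In Theorem \ref{main1}, suppose that $A,\cL,\xi_0,\theta,\xi$ are defined over a number field in $K$, that $\cL$ is ample, and that $P$ has infinite order. Let $(n_k)$ be a sequence of integers which is eventually constant modulo $M$ and tends to $s\in\Z_p$. Put
\[
\ell_m=\lim_{k\to\infty}W_{mn_k}\qquad(m\geq1).
\]
\begin{enumerate}
\item If $s\in\Q$, then every $\ell_m$ is algebraic.
\item If $s$ is algebraic and irrational, then $\ell_m\in\Qb^\times$ for only finitely many $m$. If moreover $\Z P$ is Zariski dense in $A$, then $\ell_m$ is transcendental for all but finitely many $m$. In the elliptic case, $\ell_m$ is transcendental for all $m$ with at most one exception.
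\item For every $s$, either all $\ell_m$ are algebraic or the conclusions of $(2)$ hold. They hold for all $s$ outside a countable set.
\end{enumerate}
\end{thm}

We expect that the countable set in (3) can be taken to be $\Q\cap\Z_p$, but we have not been able to exclude transcendental elements from it.

For elliptic curves, the exact formula also sharpens Theorem \ref{KK} under its own hypotheses. The proof of Theorem \ref{main1} attaches to $\xi$ a point $\tau\in X(K)$ above $T$, its {\it Teichm\"uller lift}.

\begin{thm}\label{main3}
Consider the elliptic case of Theorem \ref{main1}, and let $q>1$ be a power of $p$.
\begin{enumerate}
\item Suppose that $T\neq O$. Then $W_{mq^k}$ converges for every $m\geq1$ if and only if $[q]\tau=\tau$. In the situation of Theorem \ref{KK} with $p\nmid r$, this means that $q\equiv1\bmod r$ and $F_q(P)\equiv1\bmod\mathfrak m_K$.
\item There is a set $\Sigma$ of at most five nonzero torsion points, depending only on $E$, with the following property. Suppose that $P$ has infinite order and $[q]\tau=\tau$, and put $\ell_m=\lim_kW_{mq^k}$. For each $m\geq1$ there is $d\in\{1,2,3,4\}$ such that
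\[
q^{-dk}(W_{mq^k}-\ell_m)
\]
tends to a nonzero element of $K$, and $d=1$ if and only if $mT\notin\Sigma$.
\end{enumerate}
\end{thm}

The proofs follow the orbit $[n]\xi$ in $X$. The theorem of the cube reduces its study to multiples of points on semi-abelian varieties, where compactness takes the place of good reduction. At $s=0$ the orbit accumulates at torsion points of $X$, and Mumford's function is the value of $\Theta$ at such points. At an algebraic irrational $s$, an algebraic limit point would give a linear relation between logarithms on four semi-abelian varieties, and the analytic subgroup theorem excludes it.

Several ideas come from earlier work. The description of theta functions and division polynomials by torsors and biextensions is due to Mumford \cite{Mu91} and Breen \cite{Br83}, and was made explicit by Stange \cite{St08} and Robert \cite{Ro24}. Biextensions are used $p$-adically by Mazur and Tate \cite{MT83}, and Edixhoven and Lido \cite{EL23} parametrize $p$-adic closures of points in them. The transcendence argument has its origin in Bertrand's work on $p$-adic one-parameter subgroups \cite{Be77} and on theta values of curves with complex multiplication \cite{Be82}. The number five in Theorem \ref{main3} comes from a theorem of Lin and Wang \cite{LW10}.

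Section 2 recalls the torsor $X$ and algebraic theta functions. Section 3 introduces the theta series and proves Theorem \ref{main1}. Section 4 proves Theorem \ref{main2}. Section 5 proves Theorem \ref{main3} and treats elliptic divisibility sequences.

\vspace{10pt}
\noindent
\textsc{Notation:}~ We write $\tr_P$ for translation by $P$, and $\phi_{\cL}(P)\in\Pic^0(A)$ for the class of $\tr_P^*\cL\otimes\cL^{-1}$. For $\nu\in\Zh=\prod_\ell\Z_\ell$, we write $\nu_p$ for its component in $\Z_p$. If $K$ is a $p$-adic field, $v$ is the valuation of $\Kb$ with $v(p)=1$, $\mathfrak m_K$ is the maximal ideal of $\mathcal O_K$, and $\Qb$ is the algebraic closure of $\Q$ in $\Kb$.

\section{Mumford's algebraic theta functions}

In this section $K$ is any field of characteristic $0$. The material is known; see \cite{Mu91}, \cite{Br83} and \cite{BK10}. By the Lefschetz principle, the identities below may be checked over $\C$.

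\subsection{The torsor and its biextension}

Over $\C$, write $A(\C)=\Lie A/\Lambda$. By the Appell--Humbert theorem, $X(\C)$ is the quotient of $\Lie A\times\C^\times$ by the action
\[
\gamma\cdot(z,c)=\Bigl(z+\gamma,\ c\,\alpha(\gamma)\exp\bigl(\pi H(z,\gamma)+\tfrac{\pi}{2}H(\gamma,\gamma)\bigr)\Bigr)\qquad(\gamma\in\Lambda).
\]
Here $H$ is the Hermitian form of $\cL$, with ${\rm Im}\,H$ integral on $\Lambda$. The semicharacter $\alpha$ has values $\pm1$ because $\cL$ is symmetric, and $\alpha(n\gamma)=\alpha(\gamma)^n$. We arrange that $\xi_0=(0,1)$. Then
\[
[n](z,c)=(nz,c^{n^2}),\qquad\Theta(z,c)=\vartheta(z)/c,
\]
where $\vartheta$ is the theta function representing $\theta$. Hence, over any $K$,
\begin{align}\label{rules}
[m][n]=[mn],\qquad[n](c\xi)=c^{n^2}[n]\xi,\qquad[n]\xi_0=[0]\xi=\xi_0,
\end{align}
and $[n]:X\to X$ is finite \'etale for $n\neq0$. We call $\tau\in X(\Kb)$ a {\it torsion point} if $[N]\tau=\xi_0$ for some $N\geq1$. Two points of one fibre which both satisfy this equation differ by an $N^2$-th root of unity.

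Let $B$ be the $\Gm$-torsor over $A\times A$ whose fibre $B_{P,Q}$ consists of the nonzero vectors of $\cL_{P+Q}\otimes\cL_P^{-1}\otimes\cL_Q^{-1}$. By the theorem of the cube it is a biextension. Thus it has two algebraic partial group laws. One makes each $B_{P,\bullet}$ a commutative extension of $A$ by $\Gm$ with class $\phi_{\cL}(P)$, and the other makes each $B_{\bullet,Q}$ such an extension with class $\phi_{\cL}(Q)$.

\begin{lem}\label{lem:beta}
Let $\xi\in X$ lie above $P$. For $a,b\in\Z$, put
\begin{align}\label{beta}
\beta(a,b)=[a+b]\xi\otimes([a]\xi)^{-1}\otimes([b]\xi)^{-1}\in B_{aP,bP}.
\end{align}
Then $\beta(a,\cdot):\Z\to B_{aP,\bullet}$ and $\beta(\cdot,b):\Z\to B_{\bullet,bP}$ are homomorphisms.
\end{lem}

\begin{proof}
Over $\C$, put $\langle z,w,c\rangle=(z+w,c)\otimes(z,1)^{-1}\otimes(w,1)^{-1}$. Each partial law fixes one of the first two coordinates, adds the other, and multiplies the third. For $\xi=(z,c)$ we have $\beta(a,b)=\langle az,bz,c^{2ab}\rangle$.
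\end{proof}

\subsection{Definition and analytic description}

Let $\tT\in V(A)$, let $N$ be the order of $T_1$, and put $R=T_{4N}$, so that $2NR=T_2$. Since $2NT_2=O$, we have $[2N]^*\phi_{\cL}(T_2)=0$. Choose an isomorphism $\psi:[2N]^*\cL\to[2N]^*\tr_{T_2}^*\cL$ over $\Kb$. It is unique up to a scalar, and its fibre at $x$ is a map $\psi_x:\cL_{2Nx}\to\cL_{2Nx+T_2}$.

\begin{dfn}\label{def:theta}
We put
\[
\kappa(\tT)=\psi_R\bigl([-1]\psi_{-R}^{-1}(\xi_0)\bigr),\qquad\theta^{\alg}(\tT)=\Theta(\kappa(\tT)),
\]
and call $\theta^{\alg}:V(A)\to\Kb$ the {\it algebraic theta function}.
\end{dfn}

The point $\kappa(\tT)$ lies above $T_1$ and does not depend on $\psi$. By construction, $\theta^{\alg}(\tT)$ is algebraic over any field of definition of $(A,\cL,\xi_0,\theta)$, and it is zero exactly when $T_1\in D$.

\begin{lem}\label{lem:kappa}
Over $\C$, choose $z_1\in\Lambda\otimes\Q$ such that $z_1/4N$ represents $T_{4N}$. Then
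\[
\kappa(\tT)=\bigl(z_1,\exp(\tfrac{\pi}{2}H(z_1,z_1))\bigr).
\]
Consequently, over any $K$, we have $\kappa(m\tT)=[m]\kappa(\tT)$ for $m\in\Z$, and this point is $\xi_0$ if $mT_2=O$.
\end{lem}

\begin{proof}
Put $w=z_1/2$ and
\[
U(z,c)=\bigl(z+w,\ c\exp(\pi H(z,w)+\tfrac{\pi}{2}H(w,w))\bigr).
\]
The commutator of $U$ with $\gamma\in\Lambda$ is $\exp(\pm2\pi i\,{\rm Im}\,H(\gamma,w))$. It is $1$ for $\gamma\in2N\Lambda$, because $2Nw\in\Lambda$. So $U$ defines a choice of $\psi$, whose fibre at the class of $z/2N$ is $U(z,\cdot)$. With $c=\exp(\frac{\pi}{2}H(w,w))$ we have $U^{-1}(0,1)=(-w,c)$ and $U(w,c)=(2w,c^4)$. This is the formula. The consequences follow since $\alpha$ is trivial on $2\Lambda$.
\end{proof}

\section{The algebraic theta series and $p$-adic limits of division polynomials}

From now on $K$ is a finite extension of $\Q_p$. To use complex formulas we fix an embedding $\Kb\hookrightarrow\C$.

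\subsection{The algebraic theta series}

\begin{lem}\label{lem:Exp}
There is an analytic map $\Exp$ from a neighbourhood of $0$ in $\Lie A$ to $X$, defined over $K$, such that
\begin{align}\label{Exp}
\Exp(0)=\xi_0,\qquad\rho\circ\Exp=\exp_A,\qquad[n]\Exp(z)=\Exp(nz)\quad(n\in\Z).
\end{align}
Every formal solution of \eqref{Exp} over $K$ converges near $0$, and over $\C$ it has the form $(z,\exp\mathfrak q(z))$ with $\mathfrak q$ a quadratic form.
\end{lem}

\begin{proof}
Let $e_0$ be the composite of $\exp_A$ with an algebraic local section of $\rho$ through $\xi_0$. Write $[2]e_0(z)=\exp(h(z))e_0(2z)$, where $h$ is a convergent series without constant term. A formal map $\exp(f(z))e_0(z)$ with $f(0)=0$ satisfies \eqref{Exp} for $n=2$ if and only if the homogeneous parts satisfy
\[
(2^d-4)f_d=h_d\qquad(d\geq1).
\]
Over $\C$ the map $z\mapsto(z,1)$ is a solution, so $h_2=0$. Thus $f_2$ is arbitrary and the other $f_d$ are determined. Every solution therefore has the stated complex form, and so satisfies \eqref{Exp} for all $n$. It converges near $0$ because $|2^d-4|_p\geq2^{-d}$ for $d\neq2$.
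\end{proof}

We fix such a map. Let $\tau\in X(\Kb)$ be a torsion point with $[N]\tau=\xi_0$. Since $[N]$ is \'etale, there is a unique formal map $\Exp_\tau$ with
\[
\Exp_\tau(0)=\tau,\qquad[N]\Exp_\tau(z)=\Exp(Nz).
\]
It is defined over $K(\tau)$ and converges near $0$ by the inverse function theorem. By uniqueness it is independent of $N$, and for $n\in\Z$ and a root of unity $\zeta$ we have
\begin{align}\label{Exptau}
[n]\Exp_\tau(z)=\Exp_{[n]\tau}(nz),\qquad\Exp_{\zeta\tau}=\zeta\Exp_\tau.
\end{align}

\begin{dfn}\label{def:series}
The {\it algebraic theta series} of $\tT\in V(A)$ is
$\theta_{\tT}(z)=\Theta\bigl(\Exp_{\kappa(\tT)}(z)\bigr)$.
\end{dfn}

With $z_1$ and $N$ as in Lemma \ref{lem:kappa}, one sees by applying $[2N]$ that
\[
\Exp_{\kappa(\tT)}(z)=\bigl(z+z_1,\ \exp(\mathfrak q(z)+\pi H(z,z_1)+\tfrac{\pi}{2}H(z_1,z_1))\bigr).
\]
In the elliptic case, let $\sigma$ be the Weierstrass sigma function and $\eta$ the $\mathbb R$-linear extension of the quasi-period map. Then $\eta(w)=aw+\pi H(1,w)$ for some $a\in\C$, and $\vartheta(z)=\exp(-az^2/2)\sigma(z)$. We take $\mathfrak q(z)=-az^2/2$. This choice of $\Exp$ is defined over $K$, because $\Theta(\Exp(z))=\sigma(z)\in K[[z]]$. We obtain
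\begin{align}\label{sigma}
\theta_{\tT}(z)=\exp\bigl(-\eta(z_1)(z+\tfrac12z_1)\bigr)\sigma(z+z_1).
\end{align}
In particular $\theta^{\alg}=\sigma^{\alg}$, by \cite[Theorem 2.7]{KK26}.

\subsection{Units and their multiples}\label{ss:units}

Fix a closed polydisc $\mathfrak U$ about $0$ in $\Lie A$ on which $\Exp$ converges and $\exp_A$ is an injective homomorphism. By the identity theorem for rigid analytic maps, \eqref{Exp} holds on all of $\mathfrak U$ for every $n$.

Let $\xi\in X(\Kb)$ lie above $P$, and put $u=\log_AP$. Since $A(K(P))$ is compact, there is $N\geq1$ with $NP\in\exp_A(\mathfrak U)$. Then
\begin{align}\label{cN}
[N]\xi=c_N\Exp(Nu)
\end{align}
for a scalar $c_N$, and $c_{nN}=c_N^{n^2}$. We put $v_X(\xi)=v(c_N)/N^2\in\Q$. This function is locally constant on $X(K)$ and satisfies
\begin{align}\label{vX}
v_X(c\xi)=v(c)+v_X(\xi),\qquad v_X([n]\xi)=n^2v_X(\xi).
\end{align}
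These properties characterize it on $X(K)$: the difference of two such functions is a bounded function $\delta$ on $A(K)$ with $\delta(2P)=4\delta(P)$. Thus $P\mapsto v_X(\theta(P))$ is a N\'eron function for $D$. We call $\xi$ a {\it unit} if $v_X(\xi)=0$.

On $B(K)$ we put $v_B(\xi_1\otimes\xi_2^{-1}\otimes\xi_3^{-1})=v_X(\xi_1)-v_X(\xi_2)-v_X(\xi_3)$. The set $\{v_B=0\}$ is compact. Indeed, $A(K)^2$ is a finite union of compact open sets $U$ over which $B$ has a continuous section with constant $v_B$, and the part of $\{v_B=0\}$ above $U$ is empty or homeomorphic to $U\times\mathcal O_K^\times$.

We call a map from $\Zh$ to the $K$-points of a smooth variety {\it analytic} if it factors through a locally analytic map on $\Z/M\Z\times\Z_p$ for some $M$ prime to $p$. For any $N\geq1$, a map $f$ is analytic as soon as the maps $b\mapsto f(a+Nb)$, $0\leq a<N$, are analytic.

\begin{lem}\label{lem:group}
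Let $G$ be a commutative algebraic group over $K$, and suppose that the multiples of $g\in G(K)$ lie in a compact set. Then $n\mapsto ng$ extends to an analytic homomorphism $\Zh\to G(K)$, and $\log_G(\nu g)=\nu_p\log_Gg$.
\end{lem}

\begin{proof}
The logarithm identifies an open subgroup of $G(K)$ with a lattice in $\Lie G$. By compactness this subgroup contains $Ng$ for some $N\geq1$, and $\log_Gg=N^{-1}\log_G(Ng)$. The extension is $(a+Nb)g=ag+\exp_G(b_p\log_G(Ng))$ for $a\in\Z$ and $b\in\Zh$.
\end{proof}

\begin{prop}\label{prop:interp}
If $\xi\in X(K)$ is a unit, then $n\mapsto[n]\xi$ extends to an analytic map $\Zh\to X(K)$, written $\nu\mapsto[\nu]\xi$. It satisfies $[n][\nu]\xi=[n\nu]\xi$ for $n\in\Z$.
\end{prop}

\begin{proof}
Choose $N$ as in \eqref{cN}, so that $c_N\in\mathcal O_K^\times$. For $0\leq a<N$ and $b\in\Z$, \eqref{beta} gives
\[
[a+Nb]\xi=\beta(a,Nb)\otimes[a]\xi\otimes c_N^{b^2}\Exp(bNu).
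\]
By Lemma \ref{lem:beta}, $\beta(a,Nb)$ is the $b$-th multiple of $\beta(a,N)$ in $B_{aP,\bullet}$. By \eqref{vX}, these multiples lie in the compact set $\{v_B=0\}$. So the first factor extends analytically to $b\in\Zh$ by Lemma \ref{lem:group}. So does $c_N^{b^2}$, by the same lemma for $\Gm$, and so does $\Exp(bNu)$. This gives the extension. The last identity follows from \eqref{rules} by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Choose $M$ prime to $p$ such that $\nu\mapsto[\nu]\xi$ factors through $\Z/M\Z\times\Z_p$, and put $W_\nu=\Theta([\nu]\xi)$. As $\Theta$ is a regular function on $X$, this proves (1).

Let $e\in\Zh$ have component $0$ at $p$ and $1$ at all other primes. We call
\[
\tau=[e]\xi
\]
the {\it Teichm\"uller lift} of $\xi$. It lies above $eP=T$. The point $[n]\tau=[ne]\xi$ depends only on $n$ modulo $M$. In particular $[M]\tau=\xi_0$. By Lemma \ref{lem:kappa}, $\kappa(\tT)$ is a torsion point in the same fibre, so
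\begin{align}\label{zeta}
\kappa(\tT)=\zeta\tau
\end{align}
for a root of unity $\zeta$. Hence $[n]\tau=\zeta^{-n^2}\kappa(n\tT)$, and \eqref{Exptau} gives
\begin{align}\label{Thetatau}
\Theta(\Exp_{[n]\tau}(z))=\zeta^{n^2}\theta_{n\tT}(z).
\end{align}

Choose $N$ in \eqref{cN} divisible by $M$. After replacing $N$ by a multiple, the unit $c_N$ is so close to $1$ that $c_N=\exp(N^2\lambda)$ with $\lambda\in K$. Fix $a\in\Z/M\Z$, and for small $s\in\Z_p$ consider
\[
f(s)=[(a,s)]\xi,\qquad g(s)=\exp(\lambda s^2)\Exp_{[a]\tau}(su).
\]
Both maps are continuous, and $f(0)=g(0)=[a]\tau$. For $n\in\Z$ we have $[N][n]\xi=\exp(N^2\lambda n^2)\Exp(nNu)$. Since $\Z$ is dense in $\Z/M\Z\times\Z_p$, it follows that
\[
[N]f(s)=\exp(N^2\lambda s^2)\Exp(sNu)=[N]g(s).
\]
The \'etale map $[N]$ is injective near $[a]\tau$, so $f=g$ near $0$. There are finitely many $a$. Hence there is $j$ such that
\begin{align}\label{exact}
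W_n=\exp(-\lambda n^2)\,\Theta(\Exp_{[n]\tau}(nu))\qquad(n\in p^j\Z).
\end{align}
Together with \eqref{Thetatau}, this proves (2).

Finally, if $q\equiv1\bmod M$, then $mq^k\to(m,0)$ in $\Z/M\Z\times\Z_p$. Therefore $W_{mq^k}\to\Theta([m]\tau)=\zeta^{m^2}\theta^{\alg}(m\tT)$. The remaining assertions of (3) were noted after Definition \ref{def:theta}. \qed

\begin{rmk}\label{rmk:zeta}
Choose $\tT$ so that $T_2$ has order prime to $p$; this is automatic for odd $p$. Then $\zeta$ has order prime to $p$, by Lemma \ref{lem:kappa} and \eqref{zeta}. So if $T\notin D$, then $\zeta=\omega(W_{q^k}/\theta^{\alg}(\tT))$ for every large $k$.

Suppose that $A$ has good reduction. Then $(\cL,\xi_0)$ extends to the abelian scheme, and $X$ and the maps $[n]$ extend to a model $\mathcal X$. By the characterization of $v_X$, the units of $X(K)$ are the points of $\mathcal X(\mathcal O_K)$. Assume that the reduction $\overline P$ has order prime to $p$. Then $\overline P=\overline T$, so $\overline\xi=c\overline\tau$ with $c$ in the residue field. For large $k$ we get $\overline\tau=[q^k]\overline\xi=c^{q^{2k}}\overline\tau$. Thus $c=1$, that is,
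\begin{align}\label{cong}
\tau\equiv\xi\bmod\mathfrak m_K.
\end{align}
In Theorem \ref{KK}, the point $\xi=\theta(P)$ lies in $\mathcal X(\mathcal O_K)$. If $p\nmid r$, then \eqref{cong} gives $\zeta\sigma^{\alg}(\tT)=\Theta(\tau)\equiv1$, so $\zeta=\omega(\sigma^{\alg}(\tT))^{-1}$. If $p\mid r$, the same argument applies to $[p^{v(r)}]\xi$.
\end{rmk}

\begin{rmk}\label{rmk:nonunit}
Any $\xi$ can be written as $c\xi'$ with $\xi'$ a unit over a finite extension, and then $W_n(\xi)=c^{-n^2}W_n(\xi')$. The sequence $W_n(\xi')$ is bounded. So $W_n(\xi)\to0$ as $n\to\infty$ if $v_X(\xi)<0$. For $q$ as in Theorem \ref{main1} and large $k$, \eqref{exact} shows that $W_{mq^k}(\xi')$ is a convergent power series in $q^k$. It is therefore eventually zero or has valuation $O(k)$. So if $v_X(\xi)>0$, the sequence $W_{mq^k}(\xi)$ is eventually zero or unbounded.
\end{rmk}

\section{Transcendence of the limits}

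We keep the hypotheses of Theorem \ref{main2}, and we call a point {\it algebraic} if it is defined over $\Qb$. Choose $\nu\in\Zh$ with $\nu_p=s$ and $\nu\equiv n_k\bmod M$ for large $k$. Then
\begin{align}\label{ell}
\ell_m=W_{m\nu}=\Theta([m]\xi'),\qquad\text{where }\xi'=[\nu]\xi.
\end{align}
We first reduce the theorem to a statement about the single point $\xi'$.

\subsection{From the limit point to the limits}

\begin{lem}\label{lem:dich}
Suppose that $\xi'\in X(K)$ is not algebraic. Then the set $S$ of $m\geq1$ with $\Theta([m]\xi')\in\Qb^\times$ is finite. In the elliptic case it has at most one element.
\end{lem}

\begin{proof}
Assume $S\neq\emptyset$. Let $Y$ be the smallest closed subvariety of $X$ over $\Qb$ containing $\xi'$. Then $\dim Y\geq1$, and for $m\in S$ the function $\Theta\circ[m]$ is a nonzero constant on $Y$. Choose an irreducible curve in $Y$ and let $C$ be its smooth projective model. The curve is not contained in a fibre of $\rho$, since $\Theta\circ[m]$ is homogeneous of degree $-m^2$ on each fibre. It therefore gives a nonconstant morphism $f:C\to A$ and a nonzero rational section $y$ of $f^*\cL$. For $m\in S$, the section $([m]\circ f)^*\theta$ is a nonzero constant multiple of $y^{\otimes m^2}$. Hence
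\begin{align}\label{divy}
{\rm div}\bigl(([m]\circ f)^*\theta\bigr)=m^2\,{\rm div}(y)\qquad(m\in S).
\end{align}
In the elliptic case $f$ is surjective, and the left-hand side has support $f^{-1}(E[m])$. So \eqref{divy} determines $m$.

In general $\deg f^*\cL>0$, so there is $x\in C$ with $\ord_xy\geq1$. Let $t$ be a local parameter at $x$, and write formally $f=f(x)+\exp_A(g(t))$ with $g(0)=0$. For $i\geq1$, let $Z_i\subset A\times\mathbb A^1$ be the set of $(a,\mu)$ such that $\theta$ vanishes to order at least $i$ along the formal arc $a+\exp_A(\mu g(t))$. Modulo $t^i$, these arcs form a morphism
\[
A\times\mathbb A^1\times{\rm Spec}\,\Qb[t]/(t^i)\longrightarrow A,
\]
so $Z_i$ is Zariski closed. The decreasing chain $(Z_i)$ is constant from some index $i_0$ on. Thus every finite order of vanishing along one of these arcs is less than $i_0$. For $m\in S$, the arc attached to $(mf(x),m)$ is $[m]\circ f$, and the order is $m^2\ord_xy$ by \eqref{divy}. Hence $m^2<i_0$.
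\end{proof}

\subsection{Transcendence of the limit point}

We use the $p$-adic analytic subgroup theorem, proved by Matev \cite{Ma10} and by Fuchs and Pham.

\begin{thm}[{\cite[Theorem 2.2]{FP15}}]\label{AST}
Let $G$ be a commutative algebraic group over $\Qb$ and $\mathfrak V\subset\Lie G$ a $\Qb$-subspace. Suppose that $g\in G(\Qb)$ lies in the domain of the $p$-adic logarithm and that $0\neq\log_Gg\in\mathfrak V\otimes\C_p$. Then $g$ lies in an algebraic subgroup of $G$ over $\Qb$ whose Lie algebra is contained in $\mathfrak V$.
\end{thm}

The domain of the logarithm is a subgroup, and it contains the points considered in Lemma \ref{lem:group}. It is not enough to apply the theorem to powers of $A$, because $\nu P$ can be algebraic when $A$ has complex multiplication by $\Q(s)$. We therefore work in the biextension.

\begin{prop}\label{prop:trans}
If $s=\nu_p$ is algebraic and irrational, then $\xi'=[\nu]\xi$ is not algebraic.
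\end{prop}

\begin{proof}
Suppose that $\xi'$ is algebraic. Then so is $Q=\nu P$, and the groups $G=B_{P,\bullet}$ and $G'=B_{\bullet,Q}$ are defined over $\Qb$. Let $\iota,\iota'$ be the inclusions of $\Lie\Gm$ in $\Lie G$ and $\Lie G'$. We write $x\mapsto\overline x$ for the projections of these spaces to $\Lie A$.

\medskip
\noindent{\it Step 1: a relation between logarithms.}
By Proposition \ref{prop:interp}, formula \eqref{beta} defines a continuous map $\beta$ on $\Zh\times\Zh$. By density it is still a homomorphism in each variable. The points
\[
b_1=\beta(1,1)\in G,\qquad b_4=\beta(\nu,\nu)=[2]\xi'\otimes\xi'^{-1}\otimes\xi'^{-1}\in G'
\]
are algebraic. The point $\beta(1,\nu)$ lies in the fibre $B_{P,Q}$, which is common to $G$ and $G'$. Lemma \ref{lem:group} gives
\[
\log_G\beta(1,\nu)=s\log_Gb_1,\qquad\log_{G'}b_4=s\log_{G'}\beta(1,\nu).
\]
The fibre $B_{P,Q}$ is defined over $K\cap\Qb$, which is dense in $K$. So we can write $\beta(1,\nu)=wb$ with $b$ algebraic and $w\in\mathcal O_K^\times$. Then
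\[
s\log_Gb_1-\log_Gb=\iota(\log w),\qquad\log_{G'}b_4-s\log_{G'}b=\iota'(s\log w).
\]
Consider the algebraic point $g=(b_1,b,b,b_4)$ of $G\times G\times G'\times G'$. It lies above $(P,Q,P,Q)\in A^4$. Let $\mathfrak V$ be the space of tangent vectors $(x_1,x_2,x_3,x_4)$ such that, for some scalar $c$,
\begin{align}\label{V}
sx_1-x_2=\iota(c),\qquad x_4-sx_3=\iota'(sc),\qquad\overline x_4=s\overline x_1.
\end{align}
It is defined over $\Qb$ because $s$ is algebraic. The vector $\log g$ satisfies \eqref{V}, and it is nonzero because $P$ has infinite order. By Theorem \ref{AST}, there are a connected algebraic subgroup $\Gamma$ with $\Lie\Gamma\subset\mathfrak V$ and an integer $n\geq1$ with $ng\in\Gamma$.

\medskip
\noindent{\it Step 2: the toric part of $\Gamma$.}
The group $\Gamma$ is an extension of an abelian variety $A'$ by a torus $\Gamma_0$. Its $i$-th projection restricts to a character $\chi_i$ of $\Gamma_0$ and induces a homomorphism $f_i:A'\to A$. The dual of $\Lie\Gamma_0$ is ${\rm Hom}(\Gamma_0,\Gm)\otimes\Qb$, so \eqref{V} yields
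\begin{align}\label{chi}
\chi_4-s\chi_3=s(s\chi_1-\chi_2),\qquad df_4=s\,df_1.
\end{align}
Let $R\in A'$ be the image of $ng$. Then $f_1(R)=nP$ and $f_4(R)=nQ$.

By \eqref{chi}, $f_1$ and $f_4$ have the same image $A_1$, which is nonzero as it contains $nP$. Over $\C$, both $df_1$ and $df_4$ map $H_1(A',\Q)$ onto $H_1(A_1,\Q)\subset\Lie A_1$. Hence multiplication by $s$ preserves $H_1(A_1,\Q)$. Its characteristic polynomial $((x-s)(x-\overline s))^{\dim A_1}$ therefore has rational coefficients, where $\overline s$ is the complex conjugate. It follows that $a=s+\overline s$ and $N=s\overline s>0$ are rational. Substituting $s^2=as-N$ in \eqref{chi}, we get
\[
\chi_4+N\chi_1=s(a\chi_1-\chi_2+\chi_3).
\]
Since $s$ is irrational,
\begin{align}\label{minus}
\chi_4=-N\chi_1\quad\text{in }{\rm Hom}(\Gamma_0,\Gm)\otimes\Q.
\end{align}

\medskip
\noindent{\it Step 3: the extension class of $\Gamma$.}
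For a character $\chi$ of $\Gamma_0$, let $\cl(\chi)\in\Pic^0(A')$ be the class of the push-out of $\Gamma$ by $\chi$. The map $\cl$ is a homomorphism. The first projection identifies the push-out by $\chi_1$ with $f_1^*G$, and the fourth identifies the push-out by $\chi_4$ with $f_4^*G'$. Hence
\[
n\cl(\chi_1)=f_1^*\phi_{\cL}(nP)=\phi_{f_1^*\cL}(R),\qquad
n\cl(\chi_4)=f_4^*\phi_{\cL}(nQ)=\phi_{f_4^*\cL}(R).
\]
As $df_4=s\,df_1$, the Hermitian form of $f_4^*\cL$ is $N$ times that of $f_1^*\cL$. Therefore $\cl(\chi_4)=N\cl(\chi_1)$ in $\Pic^0(A')\otimes\Q$. Comparison with \eqref{minus} shows that $\cl(\chi_1)$ is torsion.

On the other hand, $n\cl(\chi_1)$ is the image of $nP$ under
\[
A_1\xrightarrow{\ \phi_{\cL|A_1}\ }\Pic^0(A_1)\xrightarrow{\ f_1^*\ }\Pic^0(A').
\]
Both maps have finite kernel, because $\cL$ is ample and $f_1:A'\to A_1$ is surjective. So $P$ is torsion, a contradiction.
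\end{proof}

\subsection{Proof of Theorem \ref{main2}}

(1) Let $s=a/b$ with $a,b\in\Z$ and $b\geq1$. Then $Mb\nu$ and $Ma$ have the same image in $\Z/M\Z\times\Z_p$, so $[Mb]\xi'=[Ma]\xi$. Since $[Mb]$ is a finite morphism, $\xi'$ is algebraic. By \eqref{ell}, so is every $\ell_m$.

(2) By Proposition \ref{prop:trans}, $\xi'$ is not algebraic. We use only this fact, which implies $s\neq0$ by the proof of (1). Lemma \ref{lem:dich} bounds the number of $m$ with $\ell_m\in\Qb^\times$, so it remains to count the zeros. In the elliptic case there are none, since $\log_A(m\nu P)=msu\neq0$.

If $\Z P$ is Zariski dense, then so is $aP+\Z bP$ for all $a$ and all $b\geq1$. Hence $W_n$ does not vanish identically on any arithmetic progression. Its locally analytic extension to the compact space $\Z/M\Z\times\Z_p$ thus has isolated zeros, and so finitely many. The points $m\nu$ have distinct components $ms$, so $\ell_m=0$ for only finitely many $m$.

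(3) If $\xi'$ is algebraic, all $\ell_m$ are algebraic. If it is not, the proof of (2) applies. In the first case $su$ belongs to the countable set $\log_AA(K\cap\Qb)$. As $u\neq0$, this leaves countably many $s$. \qed

\section{Application to elliptic curves and elliptic divisibility sequences}

\subsection{Proof of Theorem \ref{main3}}

(1) Since $mq^k(1-e)\to0$ in $\Zh$, uniform continuity gives
\[
W_{mq^k}-\Theta([mq^k]\tau)\longrightarrow0.
\]
So all the limits exist if $[q]\tau=\tau$. Conversely, assume that they exist. The sequence $[q^k]\tau$ is purely periodic, because it depends only on $q^k$ modulo $M$. Hence $\Theta([m][q]\tau)=\Theta([m]\tau)$ for all $m\geq1$. In particular $\Theta([q]\tau)=\Theta(\tau)\neq0$, and then \eqref{WF} gives $F_m(qT)=F_m(T)$ for all $m$.

Let $r'\geq2$ be the order of $T$. Evaluate the classical identity
\[
x\circ[m]-x=-F_{m-1}F_{m+1}/F_m^2\qquad(F_0=0)
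\]
at $T$ and at $qT$, and sum over $1\leq m<r'$. The points $mT$ and $mqT$ run over the same set, so $x(qT)=x(T)$. Since $F_2=-y$, we also have $y(qT)=y(T)$. Thus $[q]\tau$ and $\tau$ lie in the same fibre, and $\Theta$ takes the same nonzero value on them. They are therefore equal.

In the situation of Theorem \ref{KK} with $p\nmid r$, the two congruences say that $[q]\xi\equiv\xi\bmod\mathfrak m_K$. By \eqref{cong} this means $[q]\tau\equiv\tau$. If it holds, then $qT=T$, and $[q]\tau/\tau$ is an $M^2$-th root of unity congruent to $1$. Hence $[q]\tau=\tau$. The converse is clear.

\medskip
(2) Let $S\neq O$ be a torsion point, let $\widetilde S\in V(E)$ lie above it, and let $z_1$ correspond to $\widetilde S$. By \eqref{sigma},
\begin{align}\label{logder}
\frac{\theta_{\widetilde S}'}{\theta_{\widetilde S}}(z)=\frac{\sigma'}{\sigma}(z+z_1)-\eta(z_1),
\end{align}
and this series depends only on $S$. Let $\Sigma$ be the set of $S$ for which its constant term is zero. Lin and Wang \cite{LW10} proved that the equation $(\sigma'/\sigma)(z)=\eta(z)$, which defines the critical points of the Green function, has three or five solutions on $\C/\Lambda$; see also \cite{BE16}. Hence $\Sigma$ has at most five elements.

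We have $u\neq0$ and $[mq^k]\tau=[m]\tau$. By \eqref{Thetatau} and \eqref{exact}, for large $k$,
\[
W_{mq^k}=\Phi(mq^ku),\qquad\text{where }\Phi(z)=\zeta^{m^2}\exp(-\lambda z^2/u^2)\,\theta_{m\tT}(z).
\]
It suffices to show that $d=\ord_{z=0}(\Phi-\Phi(0))$ is at most $4$, and is $1$ exactly when $mT\notin\Sigma$. If $mT=O$, then $\Phi$ has a simple zero by \eqref{sigma}. Otherwise $\Phi(0)\neq0$, and $d-1$ is the order of $\Phi'/\Phi$. By \eqref{logder} for $S=mT$, this order is zero exactly when $mT\notin\Sigma$. Moreover $(\Phi'/\Phi)''=-\wp'(z+z_1)$, and the zeros of $\wp'$ are simple. Hence $d-1\leq3$. \qed

\subsection{Limits of elliptic divisibility sequences}

Let $(w_n)$ be a nonsingular elliptic divisibility sequence of integers. By \cite[Proposition 18]{Si05}, there are an elliptic curve $E/\Q$, a point $P\in E(\Q)$ and $\gamma\in\Q^\times$ such that $w_n=\gamma^{n^2-1}F_n(P)$ for $n\geq1$. Silverman's question \cite[Conjecture 19]{Si05} concerns the limits at $s=0$. The next result describes the limits at every algebraic $s$. We leave aside the primes at which $w_n\to0$, where every limit is zero.

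\begin{cor}\label{cor:EDS}
Suppose that $P$ has infinite order, and let $p$ be any prime such that $w_n$ does not tend to $0$ in $\Z_p$. There is $M$ prime to $p$ with the following properties.
\begin{enumerate}
\item Let $(n_k)$ be positive integers which are eventually constant modulo $M$ and tend to an algebraic $s\in\Z_p$. Then $\lim_kw_{mn_k}$ exists in $\Z_p$ for every $m\geq1$. It is algebraic for all $m$ if $s\in\Q$, and for at most one $m$ if $s\notin\Q$.
\item Let $a\geq1$ and $n_k=a^{p^{k!}}$. Then $\lim_kw_{mn_k}$ is algebraic for all $m$ if $a\equiv0,\pm1\bmod p$, and for at most one $m$ otherwise.
\item If $p$ lies outside a finite set and $q\equiv1\bmod M$ is a power of $p$ with $q>1$, then $v(w_{q^k}-\lim_iw_{q^i})-kv(q)$ is finite and constant for large $k$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $\xi=\gamma^{-1}\theta(P)$, so that $W_n(\xi)=\gamma w_n$ by \eqref{WF}. For $n\geq1$ these numbers are nonzero and bounded, and they do not tend to $0$. By Remark \ref{rmk:nonunit}, $\xi$ is a unit. Thus (1) follows from Theorems \ref{main1} and \ref{main2}.

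The sequence $a^{p^{k!}}$ is eventually constant modulo every integer. It tends to $0$ if $p\mid a$, and otherwise to the $(p-1)$-th root of unity congruent to $a$. This gives (2).

For (3), by Theorem \ref{main3} it is enough to show that $T\notin\Sigma$. The set $\Sigma\subset E(\Qb)$ does not depend on $p$; let $N\geq1$ annihilate it. Take $p\geq7$ of good reduction such that $NP$ does not reduce to $O$. Hasse's bound gives $\#E(\mathbb F_p)<2p$, so the order of the reduction of $P$ is either $p$ or prime to $p$. In the first case $T=O$. In the second, $T$ and $P$ have the same reduction, so $NT\neq O$. In both cases $T\notin\Sigma$.
\end{proof}

\end{document}
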